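\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\eps{\varepsilon}
\newtheorem{la}{Lemma}
\numberwithin{la}{section}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}
\newtheorem{thm}{Theorem}

\begin{document}
\title[Counting fixed points of composite maps]{Counting the fixed points of composite entire and quasiregular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $f$ and $g$ be transcendental entire functions and let $\lambda>1$. We show that the Nevanlinna counting function of the repelling fixed points of $f\circ g$, taken at radius $\lambda r$, is at least $(1-o(1))T(r,f\circ g)$. For $\lambda=1$ this fails even for iterates: $f^p(z)-z$ can have deficiency one at zero. This answers a question of Bergweiler in the negative. We also give lower bounds for the number of fixed points of composite quasiregular maps in $\R^d$.
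\end{abstract}
\maketitle

\section{Introduction and main results}
Bergweiler~\cite{Ber90} confirmed a conjecture of Gross by showing that the composition of two transcendental entire functions has infinitely many fixed points. He then showed that infinitely many of them are repelling~\cite{Ber91}, and in~\cite{Ber06} he obtained the following two extensions.

\begin{tha}
The composition of two quasiregular self-maps of $\R^d$, $d\geq2$, each with an essential singularity at $\infty$, has infinitely many fixed points.
\end{tha}
\begin{thb}
For transcendental entire functions $f$ and $g$, the derivative of $f\circ g$ is unbounded on the set of fixed points of $f\circ g$.
\end{thb}

Neither theorem says how many fixed points lie in a given ball. For entire functions one would like to compare their counting function with the characteristic $T(r,f\circ g)$; see~\cite{Hay} for the notation of Nevanlinna theory. For the iterates $f^p$ this problem goes back to Baker~\cite{Bak59,Bak60}, and Bergweiler~\cite[Question~1]{Ber93} asked whether $\delta(0,f^p(z)-z)=0$, or at least $\delta(0,f^p(z)-z)<1$, for all $p\geq 2$. Weaker estimates are given in~\cite{Ber90a,ZY}, and results under restrictions on the growth or on the singular values in~\cite{FL,Lan,LZ}. Lower bounds for the multipliers in Theorem~B were found in~\cite{BL} under a minimum modulus condition.

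We prove counting versions of both theorems and answer this question. Let $\overline n(r)$ be the number of distinct fixed points of $f\circ g$ in $|x|\leq r$. Let $n(r)$ be their number with multiplicity, the multiplicity being the larger of $1$ and the modulus of the fixed point index. Both numbers are $\infty$ if there are infinitely many such points. For a quasiregular map $g$ let $M(r,g)$ be the maximum modulus, and let $A(r,g)$ be the number of $y$-points in $|x|\leq r$, averaged over $y$ with respect to the spherical measure.

\begin{thm}\label{qr}
Let $d\geq 2$ and $\lambda>1$. If $f,g:\R^d\to\R^d$ are quasiregular, each with an essential singularity at $\infty$, then
\begin{equation}\label{qr1}
\lim_{r\to\infty}\frac{n(\lambda r)}{A(r,g)}=\infty .
\end{equation}
If $f$ has positive order, then
\begin{equation}\label{qr2}
\limsup_{r\to\infty}\frac{\overline n(\lambda r)}{A(r,f\circ g)}=\infty .
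\end{equation}
If $\liminf_{r\to\infty}\log M(2r,f)/\log M(r,f)>1$, the upper limit in \eqref{qr2} is a limit.
\end{thm}
No rate of divergence can be prescribed in \eqref{qr1}, as one sees by taking $g(z)=e^z$ and an entire $f$ of sufficiently slow growth. We do not obtain a bound in terms of $A(r,f\circ g)$ for general quasiregular $f$ of order zero.

For entire functions we obtain a sharp bound without any growth hypothesis. For $L\geq1$ let $n_L(r)$ be the number of fixed points $\xi$ of $f\circ g$ with $|\xi|\leq r$ and $|(f\circ g)'(\xi)|>L$, and put $N_L(r)=\int_1^r n_L(t)\,dt/t$.

\begin{thm}\label{ent}
Let $f$ and $g$ be transcendental entire functions, $\lambda>1$ and $L\geq1$. Then
$$\liminf_{r\to\infty}\frac{N_L(\lambda r)}{T(r,f\circ g)}\geq 1 .$$
\end{thm}
By the first fundamental theorem, $N_L(r)\leq T(r,f\circ g)+O(\log r)$. Thus $N_L$ has the same order and lower order as $f\circ g$. The constant $1$ is best possible, since $T(\lambda r,f\circ g)\sim T(r,f\circ g)$ for slowly growing $f$ and $g$. If $f\circ g$ has finite lower order $\alpha$, then the lower limit of $T(\lambda r,f\circ g)/T(r,f\circ g)$ is at most $\lambda^\alpha$. Letting $\lambda\to1$ we find in this case that
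$$\limsup_{r\to\infty}\frac{N_L(r)}{T(r,f\circ g)}=1,
\quad\text{so that}\quad \delta(0,f(g(z))-z)=0.$$
In general, however, the factor $\lambda$ cannot be omitted in Theorem~\ref{ent}, even if $1$ is replaced by a smaller positive constant and all fixed points are counted.

\begin{thm}\label{ex}
For each $p\geq2$ there is a transcendental entire function $f$ with
$$\lim_{r\to\infty}\frac{N\bigl(r,1/(f^p(z)-z)\bigr)}{T(r,f^p)}=0 .$$
\end{thm}
Hence $\delta(0,f^p(z)-z)=1$, and both forms of the question above have a negative answer. The function $f$ that we construct has infinite order.

Theorem~\ref{qr} is proved in \S\ref{s2}. We use the rescaling and the pairing of islands from~\cite{Ber06} and add an estimate for the number of islands. Theorem~\ref{ent} is proved in \S\ref{s3} with the help of the lemmas of \S\ref{s2}. As in~\cite{Ber91}, we exploit that a composite map has few critical values. The main new tool is Lemma~\ref{key}, a local substitute for Fatou's bound on the number of non-repelling fixed points. The proof of Theorem~\ref{ex} in \S\ref{s4} can be read separately.

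\section{Proof of Theorem~\ref{qr}}\label{s2}
\subsection{Preliminary Lemmas}
We write $B(a,r)$ for the open ball with center $a$ and radius $r$, and $C$ for constants that may change from line to line. Let $f$ and $g$ be as in Theorem~\ref{qr}, both $K$-quasiregular, and put
$$h=f\circ g,\qquad \Phi(R)=\log M(R,f),\qquad \Gamma(r)=\log M(r,g).$$
By~\cite[Lemmas 3.3 and 3.4]{Ber06},
\begin{equation}\label{growth}
\Gamma(\lambda r)-\Gamma(r)\to\infty\quad\text{and}\quad \Gamma(r)/\log r\to\infty
\end{equation}
as $r\to\infty$, for each $\lambda>1$. By~\cite[Lemma IV.1.1]{Ric}, the average over $|y|=s$ of the number of $y$-points of $g$ in $|x|\leq r$ is at most
\begin{equation}\label{aver}
K\left(\frac{\log^+(M(\lambda r,g)/s)}{\log\lambda}\right)^{d-1}.
\end{equation}
Integration over $s$ gives, for large $r$,
\begin{equation}\label{AM}
A(r,g)\leq C\,\Gamma(\lambda r)^{d-1}.
\end{equation}
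The same statements hold for $f$ and $h$.

An \emph{island} of $F$ in a bounded domain $D$ over a ball $B$ is a component of $F^{-1}(B)$ with closure in $D$. Since the lemmas below are also needed for Theorem~\ref{ent}, we prove them in a second version at the same time. In this \emph{holomorphic version} all maps are holomorphic, only islands on which the map is univalent are considered, and only fixed points whose multiplier exceeds $L$ in modulus are counted. Thus $\overline n$ is replaced by $n_L$.

The first lemma is due to Siebert~\cite{Sie}, and its holomorphic version, with $q=3$, to Ahlfors; see~\cite[Lemmas 3.1 and 4.1]{Ber06}.
\begin{la}\label{normal}
There is $q=q(d,K)$ such that for distinct $a_1,\dots,a_q\in\R^d$ and all sufficiently small $\eps>0$, the $K$-quasiregular maps $D\to\R^d$ without an island over any of the balls $B(a_j,\eps)$ form a normal family.
\end{la}
By Hurwitz's theorem, those maps in this family which satisfy $|F(x)|\leq1$ at a given point $x$ are locally uniformly bounded.

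Let $E\subset\R^d$ be finite and non-empty, with $|E|$ elements, and let $\kappa>1$. Put $\rho(x)=\dist(x,E)$, and let $e(x)$ be a point of $E$ nearest to $x$, the first one in some fixed order. We call $x\notin E$ \emph{thin} if the ring
$$\{y:\rho(x)/\kappa\leq|y-e(x)|\leq\kappa\rho(x)\}$$
does not meet $E$, and \emph{thick} otherwise. The next lemma uses the farthest point ordering familiar from computational geometry.
\begin{la}\label{thick}
There are at most $|E|$ balls $B_j$, of radii $s_j$, such that each thick point $x$ satisfies $x\in B_j$ and $\rho(x)\geq s_j/(12\kappa^2)$ for some $j$.
\end{la}
\begin{proof}
Enumerate $E$ by choosing $e_j$ so that $\delta_j=\dist(e_j,\{e_1,\dots,e_{j-1}\})$ is maximal, with $\delta_1=\infty$. For each $s>0$, every point of $E$ is within distance $s$ of some $e_j$ with $\delta_j>s$.

Let $x$ be thick, and choose $e'\in E$ such that $t=|e'-e(x)|$ lies between $\rho(x)/\kappa$ and $\kappa\rho(x)$. Taking $s=t/3$ we obtain two distinct points $e_i,e_j$, $i<j$, one within $t/3$ of $e(x)$ and the other within $t/3$ of $e'$. Then $t/3<\delta_j\leq5t/3$. Hence $|x-e_j|\leq\rho(x)+4t/3<7\kappa\delta_j$ and $\rho(x)\geq3\delta_j/(5\kappa)$. So we can take $B_j=B(e_j,7\kappa\delta_j)$ for $j\geq2$.
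\end{proof}

For a quasiregular map $F$ with Jacobian $J_F$ we put
$$V(F,X)=\int_{X\cap\{|F|<1\}}J_F .$$
\begin{la}\label{count}
Let $a_1,\dots,a_q$ and $\eps$ be as in Lemma~\ref{normal}. If a $K$-quasiregular map $F:\R^d\to\R^d$ has altogether $N$ islands in $B(z,2s)$ over the balls $B(a_j,\eps)$, then $V(F,B(z,s))\leq C(N+1)$, with $C$ independent of $F$, $z$ and $s$.
\end{la}
\begin{proof}
We may take $z=0$ and $s=1$. Let $E$ consist of one point from each island, together with a fixed finite set which ensures that $\rho\leq\frac1{10}$ in $B(0,1)$. Take $\kappa=4$, and let $X$ be the set of $x\in B(0,1)\setminus E$ with $|F(x)|<1$.

If $x\in X$, then there is no island in $B(x,\rho(x))$. Lemma~\ref{normal} gives $|F|\leq C$ in $B(x,\rho(x)/2)$, and Caccioppoli's inequality gives $V(F,B(x,\rho(x)/4))\leq C$. By Lemma~\ref{thick}, the thick points of $X$ can be covered by $C|E|$ such balls.

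If $x\in X$ is thin, we apply Lemma~\ref{normal} in the ring $\rho(x)/4<|y-e(x)|<4\rho(x)$. We obtain $|F|\leq C$ on $\partial B(e(x),3\rho(x))$ and hence, by the maximum principle, inside this sphere. Thus $V(F,B(e(x),2\rho(x)))\leq C$. For a fixed value of $e(x)$ these balls are nested. So the thin points also contribute at most $C|E|$.
\end{proof}

Given $\gamma>1$ and $0<t_1<t_2$, we say that $F$ \emph{oscillates at height} $T$ if there is $y$ such that each sphere $\partial B(y,t)$, $t_1\leq t\leq t_2$, lies in the closed unit ball and contains both a point where $\log|F|\geq T$ and a point where $\log|F|\leq T/\gamma$. The maximum principle provides such spheres. Indeed, if $0<a<b=|y|$ and $|F(y)|=M(b,F)$, then
\begin{equation}\label{spheres}
\max_{\partial B(y,t)}|F|\geq M(b,F),\quad \min_{\partial B(y,t)}|F|\leq M(a,F)\quad\text{for } b-a\leq t\leq b.
\end{equation}
\begin{la}\label{spread}
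There is $C_0=C_0(d,K)$ with the following property. Suppose that $\Lambda>1$ and
\begin{equation}\label{cond}
(\log\gamma)^d(\log\Lambda)^{d-1}\log(t_2/t_1)>C_0 .
\end{equation}
Let $F_k:\R^d\to\R^d$ be $K$-quasiregular and oscillate at height $T_k$, where $T_k\to\infty$. Then, after passing to a subsequence, there are infinitely many $z\in B(0,\Lambda)$ with
$$\liminf_{k\to\infty}T_k^{1-d}\,V(F_k,B(z,s))>0\quad\text{for all } s>0 .$$
\end{la}
\begin{proof}
We use a logarithmic Caccioppoli inequality of a standard type; compare~\cite{BP}. If $F$ is $K$-quasiregular, $a\geq1$, and $\eta$ is a compactly supported Lipschitz function with $0\leq\eta\leq1$, then
\begin{equation}\label{cacc}
\int\eta^d\,|\nabla\log(a+\log^+|F|)|^d\leq C\int|\nabla\eta|^d+Ca^{1-d}\,V(F,\supp\eta).
\end{equation}
To see this, put $X(y)=a^{1-d}y$ for $|y|\leq1$ and $X(y)=(a+\log|y|)^{1-d}|y|^{-d}y$ for $|y|>1$. In these two regions $\operatorname{div}X$ equals $da^{1-d}$ and $(1-d)|y|^{-d}(a+\log|y|)^{-d}$, respectively. Integration by parts gives
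$$\int\eta^d(\operatorname{div}X)(F)\,J_F=-\int\langle(\operatorname{adj}DF)X(F),\nabla\eta^d\rangle .$$
Put $w=|DF|/\bigl(\max\{1,|F|\}(a+\log^+|F|)\bigr)$. Since $|DF|^d\leq KJ_F$, we obtain
$$\int\eta^dw^d\leq Ca^{1-d}\,V(F,\supp\eta)+C\int|\nabla\eta|(\eta w)^{d-1},$$
and \eqref{cacc} follows from Young's inequality.

Pass to a subsequence for which $T_k^{1-d}V(F_k,B)$ converges in $[0,\infty]$ for every ball $B$ with rational center and radius. Suppose that the set $Z$ of points $z$ as in the statement is finite. Then $T_k^{1-d}V(F_k,Y)\to0$ for each compact $Y\subset B(0,\Lambda)\setminus Z$. Let $\eps>0$. As points have conformal capacity zero, there is $\eta$ with compact support in $B(0,\Lambda)\setminus Z$ and
$$\int|\nabla\eta|^d\leq C(\log\Lambda)^{1-d}$$
such that $\eta(x)=1$ if $|x|\leq1$ and $\dist(x,Z)\geq\eps$.

Put $u=\log(\eps T_k+\log^+|F_k|)$. On each of the spheres $\partial B(y,t)$ belonging to $F_k$, the oscillation of $u$ is at least $\log((1+\eps)/(\gamma^{-1}+\eps))$. By Morrey's inequality on spheres, its $d$-th power is at most $Ct\int_{\partial B(y,t)}|\nabla u|^d$ for almost all $t$. Moreover, $\eta=1$ on $\partial B(y,t)$ for all $t$ outside a set of measure $2\eps|Z|$. Integrating and using \eqref{cacc}, we find as $k\to\infty$ that
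$$\left(\log\frac{t_2}{t_1}-\frac{2\eps|Z|}{t_1}\right)\left(\log\frac{1+\eps}{\gamma^{-1}+\eps}\right)^d\leq C_0(\log\Lambda)^{1-d}$$
with $C_0=C_0(d,K)$. For small $\eps$ this contradicts \eqref{cond}.
\end{proof}

\begin{la}\label{pair}
Assume \eqref{cond}. Let $R_k\to\infty$ and $T_k/\log R_k\to\infty$, and suppose that $x\mapsto f(R_kx)$ oscillates at height $T_k$. Let $\lambda>1$ and $M(r_k,g)=R_k$. Then the number $\nu_k$ of distinct fixed points $x$ of $h$ with $|x|<\lambda r_k$ and $|g(x)|<\Lambda R_k$ satisfies $\nu_k/T_k^{d-1}\to\infty$.
\end{la}
\begin{proof}
It suffices to find, in any given subsequence, a further subsequence with this property. We may assume that $\lambda\leq4$. Put $s_k=\sqrt\lambda\,r_k$ and
$$F_k(x)=\frac{f(R_kx)}{s_k},\qquad G_k(x)=\frac{g(s_kx)}{R_k}.$$
Then $F_k$ oscillates at height $T_k-\log s_k\sim T_k$. With $\theta=1/\sqrt\lambda$ and $\vartheta=(1-\theta)/3$ we have $M(\theta,G_k)=1$, while $T_k'=\log M(\theta+\vartheta,G_k)\to\infty$ by \eqref{growth}. By \eqref{spheres}, $G_k$ oscillates at height $T_k'$, with $[t_1,t_2]=[\vartheta,2\vartheta]$ and $\gamma$ as large as we please.

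Along a subsequence, Lemma~\ref{spread} thus gives $2q-1$ points $a_i\in B(0,\Lambda)$ for $(F_k)$ and $2q-1$ points $b_j\in B(0,\sqrt\lambda)$ for $(G_k)$. Choose $\eps$ so that $B(a_i,\eps)\subset B(0,\Lambda)$, $B(b_j,\eps)\subset B(0,\sqrt\lambda)$, and Lemma~\ref{normal} applies to any $q$ of the $a_i$ and any $q$ of the $b_j$. Let $\eps'=\eps/(L+2)$, where $L=1$ in the quasiregular version.

By Lemma~\ref{count} there is $c>0$ such that the following holds for large $k$. For each $i$, and all but at most $q-1$ values of $j$, the map $F_k$ has at least $cT_k^{d-1}$ islands in $B(a_i,\eps')$ over $B(b_j,\eps)$. For each $j$, and all but at most $q-1$ values of $i$, the map $G_k$ has at least $c(T_k')^{d-1}$ islands in $B(b_j,\eps')$ over $B(a_i,\eps)$. Since $2(2q-1)(q-1)<(2q-1)^2$, some pair $(i,j)$ has both properties.

Let $U_1$ and $U_2$ be such islands of $F_k$ and $G_k$. Then $F_k\circ G_k$ maps each component of $U_2\cap G_k^{-1}(U_1)$ properly onto $B(b_j,\eps)$, and so has a fixed point there~\cite[Lemma 3.5]{Ber06}. In the holomorphic version, Cauchy's estimate for the inverse map shows that the multiplier has modulus at least $(\eps-\eps')/\eps'>L$. Different pairs $(U_1,U_2)$ give different fixed points. As $F_k(G_k(x))=h(s_kx)/s_k$, we obtain $\nu_k\geq c^2(T_kT_k')^{d-1}$.
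\end{proof}

For $\delta>0$ we call $R$ \emph{$\delta$-tame} if $\Phi(10R)\leq(1+\delta)\Phi(R)$ and if there is $R^*\in[R,2R]$ with $\log|f|\geq\frac12\Phi(R)$ on $\partial B(0,R^*)$.
\begin{la}\label{gainf}
Let $\lambda>1$, $\delta>0$, $R_k\to\infty$ and $R_k\leq M(r_k,g)$. If no $R_k$ is $\delta$-tame, then $\overline n(\lambda r_k)/\Phi(R_k)^{d-1}\to\infty$.
\end{la}
\begin{proof}
If the first condition for tameness fails, then by \eqref{spheres} the map $x\mapsto f(20R_kx)$ oscillates at height $\Phi(10R_k)$, with $\gamma=1+\delta$ and $[t_1,t_2]=[\frac9{20},\frac12]$. If the second one fails, it oscillates at height $\Phi(R_k)$, with $\gamma=2$ and $[t_1,t_2]=[\frac1{20},\frac1{10}]$. In both cases \eqref{cond} holds for large $\Lambda$. Since $20R_k\leq M(\sqrt\lambda\,r_k,g)$ for large $k$, it remains to apply Lemma~\ref{pair} with $\sqrt\lambda$ in place of $\lambda$.
\end{proof}
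\begin{la}\label{gaing}
For $1<\lambda\leq2$ there is $\gamma>1$ with the following property. Let $r_k\to\infty$, and suppose that for each $k$ either $\Gamma(r_k/\lambda)\leq\Gamma(r_k)/\gamma$ or
\begin{equation}\label{minmod}
\min_{|x|=t}\log|g(x)|\leq\Gamma(r_k)/\gamma\quad\text{for } r_k\leq t\leq\lambda r_k .
\end{equation}
Then $\overline n(\lambda^3r_k)/\Gamma(r_k)^{d-1}\to\infty$.
\end{la}
\begin{proof}
In each of the two cases $x\mapsto g(\lambda^2r_kx)$ oscillates at height $\Gamma(r_k)$, with $t_1,t_2$ depending only on $\lambda$. In the first case we use \eqref{spheres} with radii between $\vartheta r_k$ and $2\vartheta r_k$, where $\vartheta=1-1/\lambda$, and note that $1+2\vartheta\leq\lambda^2$. Choose $\gamma$ so that \eqref{cond} holds with $\Lambda=\lambda$, and apply Lemma~\ref{pair} with $f$ and $g$ interchanged. This gives the required number of fixed points $y$ of $g\circ f$ with $|f(y)|<\lambda^3r_k$. The points $f(y)$ are distinct fixed points of $h$, and in the holomorphic version they have the same multipliers.
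\end{proof}

\subsection{Proof of Theorem~\ref{qr}}
If $f$ has positive order, then $\Phi(2R_k)>(1+\delta)\Phi(R_k)$ for some $\delta>0$ and some sequence $R_k\to\infty$. These $R_k$ are not $\delta$-tame. Let $M(r_k,g)=R_k$. By \eqref{AM}, applied to $h$, we have $A(r_k/\lambda,h)\leq C\Phi(R_k)^{d-1}$. As $\lambda>1$ is arbitrary, Lemma~\ref{gainf} gives \eqref{qr2}. Under the last hypothesis of the theorem this argument applies to every sequence $R_k\to\infty$.

For \eqref{qr1} it suffices to show that if $1<\lambda\leq2$ and $r_k\to\infty$, then the sequence $n(\lambda^3r_k)/A(r_k/\lambda,g)$ is unbounded. Take $\gamma$ from Lemma~\ref{gaing} and put $R_k=\frac13M(r_k,g)^{1/\gamma}$, so that $\Phi(R_k)/\Gamma(r_k)\to\infty$. By \eqref{AM} and Lemmas~\ref{gainf} and~\ref{gaing}, we may assume for all $k$ that $R_k$ is $1$-tame and that \eqref{minmod} fails.

Thus $|g|>3R_k$ on a sphere $\partial B(0,t_k)$ with $r_k\leq t_k\leq\lambda r_k$. Hence $g$ maps $X=\{x:|x|<t_k,\ |g(x)|<R_k^*\}$ properly onto $B(0,R_k^*)$, with some degree $m_k\geq1$. Estimating the contribution of the values $|y|\geq R_k$ by \eqref{aver}, we get
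$$A(r_k/\lambda,g)\leq m_k+C\,\Gamma(r_k)^{d-1}R_k^{-d}=m_k+o(1).$$
By Rickman's theorem~\cite[Chapter IV]{Ric}, $f$ takes some value infinitely often. Since the minimum of $|f|$ on $\partial B(0,R_k^*)$ tends to $\infty$, so does $l_k=\deg(f,B(0,R_k^*),0)$. For large $k$ we have $|h(x)|>t_k>|x|$ on $\partial X$, and therefore
$$n(\lambda r_k)\geq\deg(h-\mathrm{id},X,0)=\deg(h,X,0)=l_km_k .$$
This proves \eqref{qr1}.\qed

\section{Proof of Theorem~\ref{ent}}\label{s3}
\subsection{Preliminary Lemmas}
Integrals without a specified measure are taken with respect to area.
\begin{la}\label{key}
Let $D$ be a disk, $L\geq1$, and let $\chi\geq0$ be smooth with compact support in $D$. Let $\Omega\subset\C$ be a bounded open set with simply connected components. Let $H:\Omega\to D$ be a proper holomorphic map which has at most $S$ critical values and is not the identity on any component. Let $\nu$ be the measure which counts, with multiplicity, the fixed points of $H$ where $|H'|\leq L$. Then
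$$\int\chi\,d\nu+\frac1{2\pi}\int_\Omega\log^+\frac1{|H(z)-z|}\,\Delta\chi\leq C(S+1),$$
where $C$ depends only on $D$, $L$ and $\chi$.
\end{la}
After rescaling, this shows in particular that a polynomial of degree at least $2$ with $S$ critical values has at most $C(L)S$ fixed points with multiplier at most $L$ in modulus. That few critical values should force large multipliers was suggested in~\cite[\S4]{BL}.
\begin{proof}
We may assume that $L\geq100$. Put $c=\frac1{100}$ and $\kappa=\exp(1000L)$. Let $D'$ be a disk with $\supp\chi\subset D'$ and $\overline{D'}\subset D$. Let $E$ consist of the critical values and of a fixed finite set which ensures that $\rho(z)\leq1$ and $B(z,2\kappa\rho(z))\subset D$ for $z\in D'$. Then $|E|\leq S+C$. Define
$$F(z)=H(z)-z,\qquad F_e(z)=\frac{F(z)}{z-e}\ \ (e\in E),\qquad W=\{z\in\Omega:|F(z)|<c\rho(z)\}.$$

\emph{Step 1.} Call a component $W_0$ of $W$ \emph{good} if it contains a point $z_0\in D'$ with $|H'(z_0)|>12L$. Put $\rho_0=\rho(z_0)$. The branch $\psi$ of $H^{-1}$ that sends $H(z_0)$ to $z_0$ exists in $B(H(z_0),\rho_0/2)$, and Koebe's distortion theorem gives $|\psi'|<1/L$ in $B(H(z_0),\rho_0/4)$. In the latter disk $F(\psi(y))=y-\psi(y)$ is univalent, and its image contains $B(0,\rho_0/5)$. So $F$ has an inverse branch $\omega$ in $B(0,\rho_0/5)$ with $\omega(F(z_0))=z_0$ and
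$$|\omega-z_0|\leq\frac{\rho_0}{4L},\qquad|\omega'|<1,\qquad|H'\circ\omega|>L.$$
The function $c\rho\circ\omega$ has Lipschitz constant less than $1$. Hence $\{\zeta:|\zeta|<c\rho(\omega(\zeta))\}$ is a star-shaped domain lying between $B(0,c\rho_0/2)$ and $B(0,2c\rho_0)$, and $W_0$ is its image under $\omega$. Thus $W_0$ is relatively compact in $(\Omega\cap D)\setminus E$ and contains exactly one fixed point, which is not counted by $\nu$. Koebe's theorem also gives
\begin{equation}\label{good}
\int_{W_0}\log\frac{c\rho}{|F|}\leq C\operatorname{area}W_0 .
\end{equation}
These fixed points lie in a compact subset of $D$ and hence, $H$ being proper, of $\Omega$. So there are only finitely many good components. Let $W'$ be the part of $W\cap D'$ outside them. Then $|H'|\leq12L$ in $W'$.

\emph{Step 2.} Let $z\in W'$ be thin, $e=e(z)$ and $\rho=\rho(z)$. We claim that
\begin{equation}\label{neck}
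B(e,4\rho)\subset\Omega\quad\text{and}\quad|F|\leq2\kappa\rho\ \text{ in } B(e,4\rho).
\end{equation}
The component $X$ of $H^{-1}(B(e,\kappa\rho))$ that contains $z$ is simply connected, by the maximum principle. Write $H(z)=e+\exp\zeta_0$, so that $|\exp\zeta_0|$ differs from $\rho$ by at most $c\rho$. Since $z$ is thin, $e+\exp\zeta\in B(e,\kappa\rho)\setminus E$ for $|\zeta-\zeta_0|<\log\kappa-1$. Hence there is a holomorphic map $\psi:B(\zeta_0,\log\kappa-1)\to X$ with $\psi(\zeta_0)=z$ and $H(\psi(\zeta))=e+\exp\zeta$. Schwarz's lemma and Koebe's one quarter theorem yield
$$4\dist(z,\partial X)\geq(\log\kappa-1)|\psi'(\zeta_0)|\geq\frac{(\log\kappa-1)\rho}{24L}>20\rho .$$
So $B(e,4\rho)\subset X$, which gives \eqref{neck}.

\emph{Step 3.} We show that
\begin{equation}\label{energy}
\int_{W'}|F_{e(z)}'(z)|^2\leq C|E| .
\end{equation}
The integrand is at most $C\rho^{-2}$, so the thick points contribute at most $C|E|$ by Lemma~\ref{thick}. Now fix $e\in E$ and consider the thin points $z\in W'$ with $e(z)=e$. Write
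$$F_e(\zeta)=\frac{F(e)}{\zeta-e}+G(\zeta).$$
By \eqref{neck} all these points satisfy $|z-e|\geq|F(e)|/(2\kappa)$, so the first term contributes at most $C$. By \eqref{neck} and Schwarz's lemma, $|G|\leq\kappa$ in $B(e,4\rho(z))$. Hence the integral of $|G'|^2$ over $B(e,2\rho(z))$ is at most $C$. As these disks are nested, the second term also contributes at most $C$. Summing over $e$ gives \eqref{energy}.

\emph{Step 4.} Let $\sigma$ be a smooth radial probability density supported in $B(0,c/2)$, and let $\beta$ be its convolution with $\log|\cdot|$. Then $\Delta\beta=2\pi\sigma$, and $\beta(w)=\log|w|$ for $|w|\geq c/2$. Moreover, $\beta(w/s)+\log s$ is the mean of $\log\max\{|w|,s|\zeta|\}$ with respect to $\sigma(\zeta)$, and so it is non-decreasing in $s$. In $\Omega\setminus E$ we thus have
$$u:=\beta(F/\rho)+\log\rho=\min_{e\in E}u_e,\qquad u_e(z):=\beta(F_e(z))+\log|z-e| .$$
A minimum of finitely many smooth functions is locally semiconcave. So the singular part of $\Delta u$ is non-positive, and its density equals $\Delta u_e=2\pi\sigma(F_e)|F_e'|^2$ almost everywhere on $\{u=u_e\}$.

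Put $\varphi=u-\log|F|$ in $W'$ and $\varphi=0$ in $D'\setminus W'$. By properness, the boundary points of $W'$ in $D'\setminus E$ lie in $\Omega$. They satisfy $|F|=c\rho$, so $\varphi$ vanishes near them. Properness also shows that $\varphi$ vanishes near each $e\in E\cap D'$ which is not a fixed point. If $e\in E\cap D'$ is a fixed point of multiplicity $k$, then $\varphi=\beta(F_e)-\log|F_e|$ in a punctured neighborhood of $e$, and $\Delta\varphi/2\pi$ has mass $1-k$ at $e$. Altogether,
$$\nu+\frac1{2\pi}\Delta\varphi\leq C\,\mathbf 1_{W'}|F_{e(z)}'(z)|^2+\sum_{e\in E}\delta_e$$
as distributions in $D'$, where $\delta_e$ is the Dirac measure. By \eqref{energy},
$$\int\chi\,d\nu+\frac1{2\pi}\int\varphi\,\Delta\chi\leq C|E| .$$
Finally, almost everywhere in $D'$,
$$\left|\varphi-\mathbf 1_\Omega\log^+\frac1{|F|}\right|\leq C+\log\frac1\rho+\mathbf 1_{W\setminus W'}\log\frac{c\rho}{|F|}.$$
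Since $\log(1/\rho(z))\leq\sum_e\log^+(1/|z-e|)$, it follows from \eqref{good} that the integral of the right side over $D'$ is at most $C|E|$. This proves the lemma.
\end{proof}

From now on $f$ and $g$ are transcendental entire functions, and $C$ depends only on $\lambda$ and $L$. To obtain a proper map we turn $g$ into a polynomial by a small change of variable. The substitution is that of Tougeron's implicit function theorem~\cite{Tou}.
\begin{la}\label{model}
Let $\lambda>1$. For large $t$ there are a polynomial $P$ of degree at most $C(\Gamma(\lambda^6t)-\Gamma(t))$ and a function $\tau$ holomorphic in $B(0,\lambda^3)$ such that $g(t\tau(z))=P(z)$ there, and $\tau(z)\to z$ uniformly as $t\to\infty$.
\end{la}
\begin{proof}
Put $m=\Gamma(\lambda^6t)-\Gamma(t)$ and $G(z)=g(tz)/M(t,g)$. Then $m\to\infty$ as $t\to\infty$. For large $t$ we have $|G'|,|G''|\leq e^{2m}$ for $|z|\leq\lambda^5$. Since $G(0)\to0$, we also have $|G'(z_0)|\geq\frac12$ for some $|z_0|\leq1$. By Jensen's formula, $G'$ has $l\leq Cm$ zeros in $B(0,\lambda^4)$. Let $Q$ be the monic polynomial with these zeros. Then $e^{-Cm}\leq|Q|\leq e^{Cm}$ on $|z|=\lambda^5$. Thus $G'/Q$ has no zeros in $B(0,\lambda^4)$, has modulus at most $e^{Cm}$ there, and has modulus at least $e^{-Cm}$ at $z_0$. Harnack's inequality gives $|Q/G'|\leq e^{Cm}$ in $B(0,\lambda^3)$.

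Let $P_0$ be the polynomial of degree less than $N+2l$ which interpolates $G$ at the zeros of $z^NQ(z)^2$. By Hermite's formula,
$$\eps(z):=\frac{P_0(z)-G(z)}{G'(z)^2}=-\frac{z^NQ(z)^2}{2\pi i\,G'(z)^2}\int_{|\zeta|=\lambda^5}\frac{G(\zeta)\,d\zeta}{\zeta^NQ(\zeta)^2(\zeta-z)} .$$
So $\eps$ is holomorphic in $B(0,\lambda^3)$, and $|\eps|\leq\lambda^{-2N}e^{Cm}\leq e^{-4m}$ for a suitable $N=O(m)$. For $|z|<\lambda^3$ and $|s|\leq2e^{-4m}$, Taylor's formula gives
$$G(z+G'(z)s)=G(z)+G'(z)^2\bigl(s+s^2b(z,s)\bigr),$$
where $b$ is holomorphic and $|b|\leq e^{2m}$. By Rouch\'e's theorem, the equation $s+s^2b(z,s)=\eps(z)$ has exactly one solution $s(z)$ with $|s|<2e^{-4m}$. This solution is simple and hence holomorphic in $z$. Take $\tau(z)=z+G'(z)s(z)$ and $P=M(t,g)P_0$.
\end{proof}

We shall compare the fixed points of $h$ with the Riesz measure $\mu=\Delta u/2\pi$ of the subharmonic function
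$$u(z)=\log\max\{|h(z)-z|,|z|,1\}.$$
Put $\mu(t,R)=\mu(\{z:|z|\leq t,\ |g(z)|<R\})$, and let $l(R)$ be the number of zeros of $f$ in $B(0,R)$.
\begin{la}\label{local}
Let $\lambda>1$. If $t$ is large and $|f|\geq2\lambda^3t$ on $\partial B(0,R)$, then
$$\mu(t,R)\leq n_L(\lambda^2t)+C\bigl(l(R)+\Gamma(\lambda^6t)-\Gamma(t)\bigr).$$
\end{la}
\begin{proof}
Let $D=B(0,\lambda^2)$, and fix $\chi$ as in Lemma~\ref{key} with $\chi\leq1$ and $\chi=1$ in $B(0,\lambda)$. Take $P$ and $\tau$ from Lemma~\ref{model}. For large $t$ we have $|\tau'-1|\leq\frac12$ in $D$, so that $x=t\tau(z)$ maps $D$ conformally onto a domain $Y\subset B(0,\lambda^3t)$. As a function of $x$, the function $\chi$ equals $1$ for $|x|\leq t$ and vanishes for $|x|\geq\lambda^2t$. Put
$$\Omega=\{z\in\C:|P(z)|<R,\ f(P(z))\in Y\},\qquad H(z)=\tau^{-1}\bigl(f(P(z))/t\bigr).$$
The set $\Omega$ is bounded and is a union of components of $(f\circ P)^{-1}(Y)$. Hence its components are simply connected and $H:\Omega\to D$ is proper. Similarly, $f$ maps $B(0,R)\cap f^{-1}(Y)$ properly to $Y$ with degree $l(R)$, and so has at most $l(R)$ critical points in this set. Thus $H$ has at most $S=l(R)+\deg P$ critical values. In $\Omega\cap D$ the substitution $x=t\tau(z)$ conjugates $H$ to $h$. In particular, $H$ is not the identity on any component, and its fixed points correspond to those of $h$ in $Y\cap\{|g|<R\}$.

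For $x\in Y$ put
$$\varphi(x)=u(x)-\log|h(x)-x|=\log^+\frac{\max\{|x|,1\}}{|h(x)-x|}$$
if $|g(x)|<R$, and $\varphi(x)=0$ otherwise. By hypothesis, $\varphi$ vanishes near the points where $|g|=R$. So $\Delta\varphi/2\pi$ is the difference of $\mu$ and the counting measure of the fixed points of $h$, both restricted to $\{|g|<R\}$. Testing this against $\chi$ we obtain, with $\nu$ as in Lemma~\ref{key},
$$\mu(t,R)\leq n_L(\lambda^2t)+\int\chi\,d\nu+\frac1{2\pi}\int_D\varphi(t\tau(z))\,\Delta\chi .$$
Let $z\in\supp\chi$ and $x=t\tau(z)$. If $z\in\Omega$, then $|h(x)-x|$ and $t|H(z)-z|$ agree up to a factor of at most $2$. If $z\notin\Omega$, then $|g(x)|\geq R$ or $h(x)\notin Y$, and so $\varphi(x)\leq C$. Hence $\varphi(t\tau(z))$ differs from $\mathbf 1_\Omega\log^+(1/|H(z)-z|)$ by at most $C+\log^+(1/|\tau(z)|)$, whose integral over $D$ is at most $C$. Lemma~\ref{key} now gives the assertion.
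\end{proof}

\subsection{Proof of Theorem~\ref{ent}}
We use the holomorphic versions of Lemmas~\ref{gainf} and~\ref{gaing}. Let $1<\lambda\leq2^{1/7}$. It suffices to show that
\begin{equation}\label{goal}
\liminf_{r\to\infty}\frac{N_L(\lambda^{29}r)}{T(r,h)}\geq1-C\delta
\end{equation}
for $0<\delta<1$, with $C$ independent of $\delta$.

Put $R=M(r,g)$. We have $T(r,h)\leq\Phi(R)$ and $N_L(\lambda^2r)\geq n_L(\lambda r)\log\lambda$. By Lemma~\ref{gainf}, the quotient in \eqref{goal} tends to $\infty$ along those $r$ for which $R$ is not $\delta$-tame. So we assume that $R$ is $\delta$-tame and consider
$$I=\int_0^{\lambda r}\mu(t,R^*)\,\frac{dt}t .$$

We first estimate $I$ from below. Since $|g|<R^*$ in $B(0,r)$ and $u\geq\log^+|h|-\log2$, Jensen's formula gives
\begin{equation}\label{low1}
I\geq T(r,h)-O(1).
\end{equation}
Let $X$ be the component of $\{z:|z|<\lambda r,\ |g(z)|<R^*\}$ that contains $0$. Its Green function with pole at $0$ is at most $\log(\lambda r/|z|)$. By the Poisson--Jensen formula, $I+u(0)$ is therefore at least the integral of $u$ with respect to the harmonic measure of $X$ at $0$. By \eqref{growth}, the complement of $X$ meets every circle $|z|=t$ with $\sqrt\lambda\,r\leq t\leq\lambda r$. Beurling's projection theorem shows that $\partial X\cap B(0,\lambda r)$ has harmonic measure at least $1/C$. On this set $|g|=R^*$, so that $u\geq\frac12\Phi(R)-\log2$. As $u\geq0$ everywhere, we obtain for large $r$
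\begin{equation}\label{low2}
\Phi(R)\leq CI .
\end{equation}

We now estimate $I$ from above. Jensen's formula, in the disk of radius $9s$ about a point of maximum modulus of $f$ on $\partial B(0,s)$, gives
$$l(2s)\leq\Phi(10s)-\Phi(s).$$
For $r/\lambda\leq t\leq\lambda r$, Lemma~\ref{local} thus yields
\begin{equation}\label{up1}
\mu(t,R^*)\leq n_L(\lambda^2t)+C\bigl(\delta\Phi(R)+\Gamma(\lambda^6t)-\Gamma(t)\bigr).
\end{equation}
Put $R_t=M(\lambda t,g)$. We claim that there is $t_0$, independent of $r$, such that
\begin{equation}\label{up2}
\mu(t,\infty)\leq n_L(\lambda^2t)+C\bigl(\Phi(10R_t)-\Phi(R_t)+\Gamma(\lambda^6t)-\Gamma(t)\bigr)
\end{equation}
for $t\geq t_0$. If $R_t$ is $\delta$-tame, this follows from Lemma~\ref{local}, because $\mu(t,\infty)=\mu(t,R_t^*)$. If it is not, then Jensen's formula and Lemma~\ref{gainf} give
$$\mu(t,\infty)\leq C\log M(\lambda t,h)\leq C\Phi(R_t)\leq n_L(\lambda^2t).$$

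Let $\Psi(t)=\Phi(10R_t)$. By \eqref{growth} we may assume that $\Phi(R_t)\geq\Psi(e^{-\delta}t)\geq0$ for $t\geq t_0$. Since $\Psi$ is increasing,
\begin{align*}
\int_{t_0}^{r/\lambda}\bigl(\Phi(10R_t)-\Phi(R_t)\bigr)\frac{dt}t
&\leq\int_{t_0}^{r/\lambda}\bigl(\Psi(t)-\Psi(e^{-\delta}t)\bigr)\frac{dt}t\\
&\leq\delta\,\Psi(r/\lambda)=\delta\,\Phi(10R)\leq2\delta\,\Phi(R).
\end{align*}
Integrating \eqref{up2} over $[t_0,r/\lambda]$ and \eqref{up1} over $[r/\lambda,\lambda r]$, we arrive at
$$I\leq N_L(\lambda^3r)+C\delta\,\Phi(R)+C\,\Gamma(\lambda^7r)+O(1).$$
Finally, apply Lemma~\ref{gaing} with $\lambda^7$ in place of $\lambda$. Along those $r$ for which $\Gamma(r)\leq\Gamma(\lambda^7r)/\gamma$ it gives $\Gamma(\lambda^7r)=o(n_L(\lambda^{28}r))=o(N_L(\lambda^{29}r))$. For the other $r$ we have $\Gamma(\lambda^7r)<\gamma\log R=o(\Phi(R))$. Together with \eqref{low2} this yields
$$(1-C\delta-o(1))\,I\leq(1+o(1))\,N_L(\lambda^{29}r),$$
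and \eqref{goal} follows from \eqref{low1}.\qed

\section{Proof of Theorem~\ref{ex}}\label{s4}
\subsection{A Preliminary Lemma}
For the function $f$ below, almost all of $T(r,f^p)$ comes from a region where $f^{p-1}$ is univalent. If $a$ denotes the inverse branch, then the fixed points in this region correspond to zeros of $f-a$. We remove these zeros by combining the classical construction of entire functions by Cauchy integrals with a fixed point argument. Let
$$\Pi=\{z:\re z>0\},\qquad\Sigma=\{z\in\Pi:|\im z|<1,\ |\arg z|<\pi/3\}.$$
\begin{la}\label{constr}
Let $p\geq2$. There are $A\geq2$ and an entire function $\omega$, real on $\R$, such that
$$f(z)=Az^2\exp(e^z)(1+\omega(z))$$
has the following properties.
\begin{itemize}
\item[(i)] For $|\im z|\leq1$, the function $\log(1+\omega)$ and its first two derivatives have modulus at most $\frac1{10}$.
\item[(ii)] Let $\ell(z)=\log A+2\log z+e^z+\log(1+\omega(z))$. Then $f=\exp\ell$ maps $\Sigma_0=\{z\in\Sigma:|\im\ell(z)|<\pi/2\}$ conformally onto $\Pi$.
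\item[(iii)] Let $\psi:\Pi\to\Sigma_0$ be the inverse map, and let $a=\psi^{p-1}$ be its iterate. Then $|a(z)|\leq1+\sqrt{|z|}$, and there is a function $v$ with $|v|\leq\frac12$ such that $Az^2\exp(e^z)(1+v(z))$ equals $f(z)$ for $\re z\leq2$ and $f(z)-a(z)$ for $\re z>2$.
\end{itemize}
\end{la}
\begin{proof}
Let $\mathcal K$ be the set of holomorphic functions $a$ in $\Pi$ which are real on the positive axis and satisfy $|a(z)|\leq1+\sqrt{|z|}$. It is convex, and compact with respect to locally uniform convergence. Put $\phi(z)=Az^2\exp(e^z)$. For $a\in\mathcal K$ and $b>0$ let
$$v_b(z)=\frac1{2\pi i}\int_{b-i\infty}^{b+i\infty}\frac{a(\zeta)}{\phi(\zeta)}\,\frac{d\zeta}{\zeta-z},\qquad\re z\neq b .$$
In each closed vertical strip in $\Pi$ we have $a/\phi=O(A^{-1}|\zeta|^{-3/2})$, uniformly in $a$. By Cauchy's theorem, $v_b(z)$ is independent of $b$ as long as $b>\re z$. This defines an entire function $\omega$, real on $\R$, and $\omega=v_1+a/\phi$ for $\re z>1$. Put $v=v_3$ for $\re z\leq2$ and $v=v_1$ for $\re z>2$. Then $v=O(1/A)$ in $\C$. Since $\re e^z>0$ for $|\im z|\leq\frac32$, we also have $\omega=O(1/A)$ in this strip. Fix $A$ so large that $|v|\leq\frac12$ and (i) hold for all $a\in\mathcal K$.

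In the convex domain $\Sigma$ we have $\re\ell'\geq\cos1-\frac1{10}>0$, so $\ell$ is univalent there. For $z=x+iy\in\partial\Sigma$ with $y>0$,
$$\im\ell(z)\geq2\arg z+e^x\sin y-\tfrac1{10}>\tfrac\pi2 .$$
This is clear if $\arg z=\pi/3$. If $y=1$, we use $2\arg z\geq\pi/2$ for $x\leq1$ and $e^x\sin1>2$ for $x\geq1$. The case $y<0$ is symmetric. Also, $\re\ell(z)\to-\infty$ as $z\to0$ and $\re\ell(z)\to\infty$ as $z\to\infty$ in $\Sigma$. Thus $\ell(\Sigma_0)$ is non-empty, open and closed in the strip $|\im w|<\pi/2$, and (ii) follows.

Since $|f(z)|\geq|z|^2$ in $\Sigma$, we have $|\psi(w)|\leq\sqrt{|w|}$. Hence $a\mapsto\psi^{p-1}$ maps $\mathcal K$ into itself. This map is continuous: $\omega$ depends continuously on $a$ by dominated convergence, and then so does $\psi$ by Hurwitz's theorem. The Schauder--Tychonoff theorem gives $a\in\mathcal K$ with $a=\psi^{p-1}$, and for this $a$ we have (iii).
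\end{proof}

\subsection{Proof of Theorem~\ref{ex}}
Let $f$ be as in Lemma~\ref{constr}. It is increasing on the positive axis, with $f(x)\geq\frac12Ax^2\exp(e^x)$ there. Let $r$ be large, $z=x+iy$ and $|z|\leq r$. By (iii), $|f(z)|\leq2Ar^2\exp(e^x)+r$, so that
\begin{equation}\label{left}
|f(z)|\leq\tfrac12f(r)\quad\text{if } x\leq r-\frac1{2r}.
\end{equation}
If $x>r-1/(2r)$, then $z\in\Sigma$. The function $\ell(z)-e^z$ is real on the positive axis, and by (i) its first two derivatives have modulus at most $1$ on the segment $[x,z]$. Hence
$$\re\ell(z)\leq\ell(x)-e^x(1-\cos y)+\tfrac12y^2\leq\ell(r)-\tfrac14e^xy^2$$
and $|\im\ell(z)|\leq(e^x+1)|y|$. If in addition $z\notin\Sigma_0$, then the second inequality gives $|y|\geq e^{-x}$, and the first one gives $|f(z)|\leq f(r)\exp(-e^{-r}/4)$. Thus for all $|z|\leq r$,
\begin{equation}\label{gap}
|f(z)|\leq f(r),\quad\text{and}\quad|f(z)|\leq f(r)-\sqrt{f(r)}\ \text{ if } z\notin\Sigma_0 .
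\end{equation}

Put $g=f^{p-1}$, $r_j=f^j(r)$ and $R=g(r)$. Let $|z|\leq r$ and $w=g(z)$. Then $|f^j(z)|\leq r_j$ for all $j$, and in particular $|w|\leq R$. If $f^j(z)\in\Sigma_0$ for $0\leq j\leq p-2$, then $w\in\Pi$ and $a(w)=z$. Otherwise \eqref{gap} gives $|f^j(z)|\leq r_j-\sqrt{r_j}$ for some $j\leq p-1$. By \eqref{left} this inequality persists for all larger $j$, so that $|w|\leq R-\sqrt R$.

The zeros of the entire function
$$k(z)=(f^p(z)-z)\exp\bigl(-e^{g(z)}\bigr)$$
are the fixed points of $f^p$. If $\re w\leq2$, then $k(z)=O(R^2)$ by (iii). If $\re w>2$, then
$$k(z)=Aw^2(1+v(w))+(a(w)-z)\exp(-e^w),$$
and the last term vanishes unless $|w|\leq R-\sqrt R$. By Jensen's formula,
\begin{equation}\label{few}
N\left(r,\frac1{f^p(z)-z}\right)\leq\log M(r,k)+O(1)\leq2e^{R-\sqrt R}
\end{equation}
for large $r$.

On the other hand, $f'(x)\leq f(x)^2$ for large $x$, and so $g'\leq R^{2p}$ on $[r-1,r]$. With $s=r-R^{-2p}$ we get $g(s)\geq R-1$, and hence $\log M(s,f^p)\geq e^{R-1}$. Therefore
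$$T(r,f^p)\geq\frac{r-s}{r+s}\log M(s,f^p)\geq R^{-2p-1}e^R .$$
By \eqref{few}, the quotient in Theorem~\ref{ex} is at most $2R^{2p+1}e^{-\sqrt R}$, which tends to $0$ as $r\to\infty$.\qed

\end{document}
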